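# Probing neutral vector-like leptons above the pair-production threshold at a muon collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent study found that a 6 TeV muon collider with 4 ab⁻¹ can discover the neutral member $N$ of a vector-like lepton (VLL) doublet up to 2.98 TeV, where pair production ends. We extend this reach in the same model using $\mu^+\mu^-\to N\bar\nu_\mu$ with $N\to W^+\mu^-$. The signal comes from two right-handed beams, for which the irreducible background has only hypercharge strength. In addition, the directions of the muon and the $W$ jet determine the mass to better than 1%. We derive the signal and backgrounds analytically, at leading order and at leading power in $M_W/M_N$. For the same benchmark coupling $\epsilon=0.01$ and fully polarized beams, the $5\sigma$ reach rises to **4.0 TeV**. With unpolarized beams it is **5.0 TeV** for $\epsilon=0.03$. These are parton-level projections, with detector effects represented by stated efficiencies.

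## I. Introduction

The Standard Model (SM) does not explain the pattern of fermion masses, and many of its extensions contain VLLs. Their masses are gauge invariant, so they can lie well above the electroweak scale. A minimal example is an SU(2)$_L$ doublet $(N,E)$ that mixes with one SM lepton through a Yukawa coupling $\epsilon$ [1]. For mixing with the muon, ATLAS excludes masses below 1270 GeV [2].

Yue, Wang, Li and Zhang [3] studied $\mu^+\mu^-\to N\bar N$ in this model at $\sqrt s=6$ TeV with $\mathcal L=4$ ab⁻¹. Taking $\epsilon=0.01$, they found discovery sensitivity from 1300 to 2980 GeV, with unpolarized beams and with fully polarized beams of opposite helicity. Their channel closes at $M_N=\sqrt s/2$.

Single production is a known way past this threshold [4]. Gao, Liu and Moretti [5] recently simulated it for the electron version of the doublet at the 3 TeV CLIC. With 1 ab⁻¹, discovery requires $\epsilon\simeq0.02$–$0.10$ for masses of 1.3–2.9 TeV. They also noted that $N$ and $\bar N$ are produced from opposite electron helicities. Han and Wu [6] considered singly produced charged singlets at a muon collider and pointed out that the rapidity of the resonance is $\ln(\sqrt s/M)$. Searches for singlet heavy neutrinos at muon colliders are developed in Refs. [7–9], and the use of polarized beams in such searches is discussed in Refs. [10,11]. None of these works gives a discovery of the doublet above threshold at $\epsilon=0.01$. The difficulty is that the squared mixing angle is then only about $2\times10^{-7}$.

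In this work we reach that benchmark with two ingredients. The first is a run with equal beam helicities, a configuration set aside in Ref. [3] because it suppresses pair production. The second is a mass variable built only from angles. It combines the observation of Ref. [6] with the double-angle method used at HERA [12] and for radiative-return events at LEP. Our contributions are the line shape of this variable in the presence of neutrino recoil, the helicity-resolved backgrounds, and the resulting reach. No events are simulated, and all yields follow from the formulas below.

Section II fixes the model and the inputs. Section III treats the signal, the backgrounds and the significance. Section IV gives the conclusions.

## II. The theory framework

We add a Dirac doublet $\Psi=(N,E)\sim(1,2,-\tfrac12)$ with

$$
-\mathcal L\supset M\bar\Psi\Psi+\left(\epsilon\,\bar\Psi_LH\mu_R+\text{h.c.}\right),\qquad \langle H^0\rangle=v=174\ \text{GeV}. \tag{1}
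$$

Neglecting the muon mass, only the right-handed charged leptons mix, with angle $\theta_R\simeq\epsilon v/M$. To first order in $\theta_R$, the only coupling of $N$ to a SM lepton is [1]

$$
\mathcal L_{\rm int}=-g_N\,W^+_\alpha\,\bar N\gamma^\alpha P_R\,\mu+\text{h.c.},\qquad g_N=\frac{\epsilon M_W}{M}. \tag{2}
$$

Thus $M_N=M$, $\mathrm{Br}(N\to W^+\mu^-)=1$ and $\Gamma_N\simeq\epsilon^2M/32\pi$. The $W$ is longitudinal up to corrections of order $M_W^2/M^2$. The benchmark $\epsilon=0.01$ lies far inside the range $\theta\lesssim0.05$ quoted as allowed in Ref. [3].

We use $g^2=0.42$, $g'^2=0.13$, $M_W=80.4$ GeV and $M_Z=91.2$ GeV. The electromagnetic coupling and the chiral $Z\mu\mu$ couplings then satisfy

$$
e^2=0.0993,\qquad g_L^2=0.0382,\qquad g_R^2=0.0307,\qquad g_Lg_R=-0.0343 .
$$

The hadronic branching ratios are $\mathrm{Br}_W=0.674$ and $\mathrm{Br}_Z=0.699$. For $W\to\mu\nu$ we take $\mathrm{Br}_\mu=0.108$. Throughout,

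$$
x=M^2/s,\qquad \bar x=1-x,\qquad m=\sqrt{\bar x}\,M_W. \tag{3}
$$

## III. Signatures of the neutral doublet VLL above the pair threshold

Let the $\mu^-$ beam have momentum $p_1$ along $+z$, and let the $\mu^+$ beam have momentum $p_2$. As in Ref. [3], polarizations are written $(P_{\mu^+},P_{\mu^-})$, with $+1$ denoting right-handed helicity.

Since there is no $ZN\nu$ vertex, $\mu^+\mu^-\to N\bar\nu_\mu$ proceeds only through $t$-channel $W$ exchange:

$$
\mathcal M=\frac{g\,g_N}{\sqrt2}\,
\frac{[\bar u(k_N)\gamma^\alpha P_Ru(p_1)]\,[\bar v(p_2)\gamma_\alpha P_Lv(k_\nu)]}{Q^2+M_W^2},\qquad Q^2=2p_2\cdot k_\nu . \tag{4}
$$

This amplitude is nonzero only for $(1,1)$. The conjugate process requires $(-1,-1)$.

The spinor product in Eq. (4), squared and summed over final spins, equals $16(p_1\cdot p_2)(k_N\cdot k_\nu)=4s^2\bar x$. Integrating over $0\le Q^2\le s\bar x$ gives

$$
\frac{d\sigma}{dQ^2}=\frac{g^2\epsilon^2\bar x}{8\pi M^2}\,\frac{M_W^2}{(Q^2+M_W^2)^2},
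\qquad
\sigma\simeq\frac{g^2\epsilon^2\bar x}{8\pi M^2}. \tag{5}
$$

For unpolarized beams, the sum of $N$ and $\bar N$ production is $\sigma/2$. As a check, this gives 15.6 fb for $\sqrt s=3$ TeV, $M=1.3$ TeV and $\epsilon=0.1$. Ref. [5] finds 14.33 fb after including initial-state radiation and beamstrahlung.

Table I lists the rates at 6 TeV.

**Table I.** Cross section and produced events $n_0=\mathcal L\sigma$ for $(1,1)$, $\epsilon=0.01$ and 4 ab⁻¹. The window $w$ is defined in Table II.

| $M$ [TeV] | 3.0 | 3.5 | 4.0 | 4.5 | 5.0 | 5.5 |
|---|---|---|---|---|---|---|
| $\sigma$ [ab] | 54.2 | 35.0 | 22.6 | 14.1 | 7.95 | 3.44 |
| $n_0$ | 216.9 | 140.2 | 90.4 | 56.2 | 31.8 | 13.7 |
| $m$ [GeV] | 69.6 | 65.3 | 59.9 | 53.2 | 44.4 | 32.1 |
| $w$ [%] | 0.928 | 0.746 | 0.599 | 0.5 | 0.5 | 0.5 |

We use the hadronic $W$ decay, which forms a single jet $J$. Below we describe events with a $\mu^-$. Events with a $\mu^+$ follow by CP, with the $z$ axis reversed.

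### A. The $\mu J$ signal

**Distributions.** The transverse momentum $\mathbf q$ of $N$ obeys $q^2=Q^2(\bar x-Q^2/s)$. At leading power, Eq. (5) therefore gives the probability density

$$
\frac{1}{\sigma}\frac{d\sigma}{d^2q}=\frac{m^2}{\pi(q^2+m^2)^2}. \tag{6}
$$

For a longitudinal $W$, attaching the decay replaces $k_N$ by the muon momentum $k_\mu$ in the squared spinor product. The result is proportional to $k_\mu\cdot k_\nu$, and the neutrino moves almost along $-z$. The muon angle in the $N$ rest frame is hence distributed as $\tfrac12(1+\cos\theta^*)$, with uniform azimuth.

**The double-angle mass.** From the rapidities and transverse masses of the muon and the jet, define

$$
M_{\rm DA}=\sqrt s\,e^{-(y_\mu+y_J)/2},\qquad
c=\tanh\frac{y_\mu-y_J}{2},\qquad
d=\frac{m_{T\mu}-m_{TJ}}{m_{T\mu}+m_{TJ}}. \tag{7}
$$

The jet rapidity differs from its pseudorapidity $\eta_J$ by the known small shift $-(M_W^2/2p_T^2)\tanh\eta_J$. The variables $M_{\rm DA}$ and $c$ thus require essentially only directions.

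Let $K^\pm=E\pm p_z$ be the light-cone momenta of the $\mu J$ system. Adding the two momenta gives

$$
\frac{K^+}{K^-}=e^{y_\mu+y_J}\,\frac{1+dc}{1-dc}.
$$

The neutrino has $k_\nu^+=Q^2/\sqrt s$ and $k_\nu^++k_\nu^-=\bar x\sqrt s$. Momentum conservation then gives

$$
\frac{K^+}{K^-}=\frac{s-Q^2}{M^2+Q^2}.
$$

Equating the two expressions yields the exact relation

$$
\ln\frac{M_{\rm DA}}{M}=\operatorname{artanh}(dc)+\frac12\ln\frac{1+Q^2/M^2}{1-Q^2/s}. \tag{8}
$$

Resolve $\mathbf q$ into $q_\parallel$, along the transverse direction of the muon, and $q_\perp$, normal to it. At leading order $c=\cos\theta^*$, $p_T=\tfrac12M\sin\theta^*$ and $d=q_\parallel/2p_T$. Therefore

$$
\ln\frac{M_{\rm DA}}{M}=\frac{q_\parallel}{M}\cot\theta^*+O\!\left(\frac{Q^2+M_W^2}{M^2}\right),
\qquad |q_\perp|\simeq p_T\,(\pi-|\Delta\phi|). \tag{9}
$$

The relative width of the peak is of order $(m/M)|\cot\theta^*|$, a few per mille for central decays. It does not depend on the energy resolution. The second relation measures $q_\perp$ through the acoplanarity, with $p_T$ also inferred from the angles.

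**Selection.** The cuts are listed in Table II. Cut 1 uses the measured energies only loosely and has a negligible effect on signal events passing the other cuts. The lower bound in Cut 3 removes quasi-real photons. The upper bound reduces the flux of transverse $W$ bosons.

**Table II.** Selection for a mass hypothesis $M$.

| | Requirement |
|---|---|
| Basic cuts | One isolated muon and one jet with $65<m_J<105$ GeV, both with $\lvert\eta\rvert<2.5$, and no other hard central object |
| Cut 1 | $\lvert d\rvert<0.1$ and $K^+>0.9\sqrt s$ |
| Cut 2 | $\lvert c\rvert<1/2$ |
| Cut 3 | $0.2\,m<\lvert q_\perp\rvert<2m$ |
| Cut 4 | $\lvert\ln(M_{\rm DA}/M)\rvert<w$, with $w=\max(0.4\,m/M,\ 0.005)$ |

**Acceptance.** The integral of Eq. (6) over $|q_\perp|<am$ and $|q_\parallel|<bm$ is

$$
\Pi(a,b)=\frac2\pi\left[\frac{a}{\sqrt{1+a^2}}\arctan\frac{b}{\sqrt{1+a^2}}+\frac{b}{\sqrt{1+b^2}}\arctan\frac{a}{\sqrt{1+b^2}}\right]. \tag{10}
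$$

By Eq. (9), Cut 4 accepts at least the range $b(c)=0.4\sqrt{1-c^2}/|c|$. The part of the decay distribution that is odd in $c$ cancels, so the acceptance is at least

$$
A=\int_0^{1/2}dc\,\big[\Pi(2,b(c))-\Pi(0.2,b(c))\big]=0.294. \tag{11}
$$

We evaluated this by Simpson's rule. At $c=0,\frac18,\frac14,\frac38,\frac12$, the integrand is 0.698, 0.680, 0.606, 0.507 and 0.409.

The narrow window is sensitive to two further effects.

1. If the $\mu^-$ keeps a fraction $z$ of its energy after collinear radiation, $M_{\rm DA}$ becomes $M/z$. Radiation from the $\mu^+$ does not shift the peak. The lepton structure function [13] gives the probability $w^\beta(1+3\beta/4)$ for $1-z<w$. Here $\beta=(\alpha/\pi)[\ln(s/m_\mu^2)-1]=0.0485$ for $\alpha=1/137$. The probability is at least 0.80 for our windows.

2. We assume a beam energy spread of $10^{-3}$ and a jet direction resolution of $2\times10^{-3}$. They smear $\ln M_{\rm DA}$ by $\sigma_w=1.4\times10^{-3}$. At fixed $q_\perp$ and $c$, the acceptance is proportional to $G(t)=\arctan t+t/(1+t^2)$ with $t\propto w$. Since $|t^2G''/G|<0.81$, the loss to second order in the smearing is at most $0.41\,\sigma_w^2/w^2\simeq3\%$.

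We represent the two effects by a factor $\kappa=0.78$ on the signal. We also assume a reconstruction efficiency $\rho=0.9$ for both signal and background. The signal yield for $(1,1)$ is then

$$
S=\rho\,\kappa\,\mathrm{Br}_W\,A\,n_0=0.139\,n_0. \tag{12}
$$

Single production of the charged partner $E$ would add to the peak and is not counted.

### B. The SM backgrounds

We include three processes:

- (I) $\mu^+\mu^-\to\mu^-W^+\bar\nu_\mu$.
- (II) $\mu^+\mu^-\to\mu^-Z\mu^+$, with the $\mu^+$ lost in the forward region.
- (III) $\mu^+\mu^-\to W^+W^-\gamma$, with a forward photon and $W^-\to\mu^-\bar\nu_\mu$.

We assume that $W$ and $Z$ jets cannot be distinguished and that forward muons are not detected.

In each process, the $\mu^-$ scatters at a large angle from a nearly collinear particle that carries a fraction $x$ of the $\mu^+$ momentum. For (I) and (II) we use the effective vector boson approximation [14–16]. It states that the tree-level rate factorizes into a splitting function and an on-shell cross section, up to powers of $M_W$ and $q$ over the hard scale.

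For a polarized beam with coupling $g_e$ to a boson $V$, and with $m_V^2=\bar xM_V^2$, the splitting functions are

$$
\frac{df_L}{d^2q}=\frac{g_e^2}{4\pi^3}\,\frac{\bar x}{x}\,\frac{m_V^2}{(q^2+m_V^2)^2},\qquad
\frac{df_T}{d^2q}=\frac{g_e^2}{8\pi^3}\,\frac{\{1,\ \bar x^2\}}{x}\,\frac{q^2}{(q^2+m_V^2)^2}. \tag{13}
$$

The two transverse entries refer to boson helicity of the same and the opposite sign as the beam helicity. The hard amplitudes below conserve the boson helicity. Different helicities therefore do not interfere, even with a cut on $q_\perp$.

The total longitudinal $W$ flux is $f_0=g^2\bar x/(8\pi^2x)$, so Eq. (5) reads $\sigma=\pi\epsilon^2f_0/s$. Put $\xi=(1-c)/2$. The hard cross section is $d\hat\sigma=|\mathcal M|^2d\xi/(16\pi xs)$, and Cut 4 selects an interval of length $4w$ in $\ln x$. The background yield is thus

$$
B=\rho\,n_0\,\frac{w}{4\pi^2\epsilon^2}\,R,\qquad
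R=\sum_\lambda\mathrm{Br}\,\frac{f_\lambda}{f_0}\int_{1/4}^{3/4}|\mathcal M_\lambda|^2\,d\xi , \tag{14}
$$

which is independent of $\epsilon$. The resonance–continuum interference is odd about the pole and cancels in the window.

We integrate the fluxes over all $q_\parallel$, which overestimates them. With Cut 3, the $W$ fluxes relative to $f_0$ are $F_L$, $F_T/2\bar x$ and $\bar xF_T/2$, where

$$
F_L=\left[\frac{a}{\sqrt{1+a^2}}\right]_{0.2}^{2}=0.698,\qquad
F_T=2\big[\operatorname{arsinh}a\big]_{0.2}^{2}-F_L=1.792. \tag{15}
$$

**Background (I).** Only a right-handed $\mu^+$ emits a $W^+$. At high energy, a longitudinal $W^+$ behaves as a scalar with $T_3=Y=\tfrac12$. Gauge boson exchange between this scalar and a chiral fermion gives $|\mathcal M|^2=4C^2(1-\xi)/\xi^2$, where $C$ is the product of couplings. Here $|C|=g'^2/2$ for $\mu_R^-$ and $|C|=(g^2+g'^2)/4$ for $\mu_L^-$.

A transverse $W^+$ has no hypercharge, so at leading power it does not scatter from $\mu_R^-$. For $\mu_L^-$, crossing the high-energy $W$-pair amplitudes [17] gives $g^4(1-\xi)^3/\xi^2$ for helicity $+$ and $g^4(1-\xi)/\xi^2$ for helicity $-$.

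Define $I_n=\int_{1/4}^{3/4}(1-\xi)^n\xi^{-2}d\xi$, so that $I_1=1.568$ and $I_3=0.621$. Then

$$
\begin{aligned}
R_{\rm I}^{(1,1)}&=\mathrm{Br}_W\,g'^4F_LI_1,\\
R_{\rm I}^{(1,-1)}&=\mathrm{Br}_W\left[\tfrac14(g^2+g'^2)^2F_LI_1+\tfrac12g^4F_T\left(\frac{I_3}{\bar x}+\bar xI_1\right)\right].
\end{aligned} \tag{16}
$$

At $M=4$ TeV, the first expression is 21 times smaller than the second. The signal occurs only in the first configuration.

**Background (II).** The hard process is Compton scattering, with photon and transverse $Z$ exchange added coherently. Let $g_1$ be the $Z$ coupling of the struck $\mu^-$. Let $g_2$ be that of the emitter, equal to $g_L$ for a right-handed $\mu^+$ and $g_R$ for a left-handed one.

For an incoming photon, $|\mathcal M|^2=4e^2g_1^2/(1-\xi)$ when its helicity has the same sign as that of the muon, and $4e^2g_1^2(1-\xi)$ otherwise. The coherent flux factor over Cut 3 is

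$$
\begin{aligned}
\Lambda&=\int\frac{d^2q}{\pi}\,q^2\left[\frac{e^2}{q^2}+\frac{g_1g_2}{q^2+\bar xM_Z^2}\right]^2\\
&=2e^4\ln10+4e^2g_1g_2\,(1.157)+(g_1g_2)^2\,(1.618).
\end{aligned} \tag{17}
$$

The two numbers are $[\operatorname{arsinh}a]$ and $F_T$, evaluated with the limits of Eq. (15) multiplied by $M_W/M_Z$. We obtain $\Lambda=0.0315$, $0.0610$ and $0.0653$ for $g_1g_2=g_Lg_R$, $g_R^2$ and $g_L^2$, respectively. The angular integrals give

$$
R_{\rm II}=\mathrm{Br}_Z\,\frac{4g_1^2\Lambda}{g^2\bar x}\times
\begin{cases}
\ln3+\bar x^2/4, & \text{equal beam helicities},\\
1/4+\bar x^2\ln3, & \text{opposite beam helicities}.
\end{cases} \tag{18}
$$

**Background (III).** Annihilation requires opposite helicities, apart from a negligible helicity-flip radiation term. The flux of the degraded $\mu^+$ is $f_\mu=\tfrac12\beta(1+x^2)/\bar x$. The squared amplitudes are [17]

$$
\begin{aligned}
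|\mathcal M|^2_{(1,-1)}&=g^4\,\frac{1-\xi}{\xi}\left[\xi^2+(1-\xi)^2\right]+\tfrac14(g^2+g'^2)^2\,\xi(1-\xi),\\
|\mathcal M|^2_{(-1,1)}&=g'^4\,\xi(1-\xi).
\end{aligned} \tag{19}
$$

Their integrals over Cut 2 are 0.0665 and 0.00194.

Cut 1 requires the muon to take a fraction $z>9/11$ of the $W^-$ momentum. The three $W$ helicities give the spectra $3z^2$, $6z(1-z)$ and $3(1-z)^2$. The probability of passing is therefore at most $1-(9/11)^3=0.452$. We use $\mathrm{Br}=0.452\,\mathrm{Br}_W\mathrm{Br}_\mu$ in Eq. (14) and take no further rejection from Cut 3.

**Table III.** The coefficients $R$ for $\mu^-$ events, with $X=x(1+x^2)/\bar x^2$.

| $(P_{\mu^+},P_{\mu^-})$ | (I) | (II) | (III) |
|---|---|---|---|
| $(1,1)$ | $0.01247$ | $0.00709/\bar x+0.00161\bar x$ | 0 |
| $(1,-1)$ | $0.0558+0.0661/\bar x+0.1670\bar x$ | $0.00416/\bar x+0.01826\bar x$ | $0.00998X$ |
| $(-1,1)$ | 0 | $0.00312/\bar x+0.01371\bar x$ | $0.00029X$ |
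| $(-1,-1)$ | 0 | $0.00882/\bar x+0.00201\bar x$ | 0 |

For partial polarization, the rows of Table III are weighted by $(1\pm P_{\mu^+})(1\pm P_{\mu^-})/4$. For unpolarized beams we count both muon charges. Then $R$ is half the sum of the four rows, and $S$ is half of Eq. (12).

### C. Expected sensitivity

We use the same statistics-only local significance as Ref. [3], namely [18]

$$
Z_{\rm stat}^2=2B\,\chi(S/B),\qquad \chi(t)=(1+t)\ln(1+t)-t. \tag{20}
$$

For a fractional background uncertainty $\delta_B$ fixed by a control sample, the profile-likelihood result is [19]

$$
Z_{\delta_B}^2=2(S+B)\ln\frac{(S+B)(1+\delta_B^2B)}{B\,[1+\delta_B^2(S+B)]}-\frac{2}{\delta_B^2}\ln\left[1+\frac{\delta_B^2S}{1+\delta_B^2B}\right]. \tag{21}
$$

Since $S\propto\epsilon^2$, the condition $Z_{\rm stat}=5$ determines a discovery threshold $\epsilon_{5\sigma}$ and a corresponding mixing angle $\theta_{5\sigma}$.

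**Table IV.** Results for $(1,1)$. Yields and significances refer to $\epsilon=0.01$.

| $M$ [TeV] | $S$ | $B_{\rm I}$ | $B_{\rm II}$ | $Z_{\rm stat}$ | $Z_{10\%}$ | $\epsilon_{5\sigma}$ | $10^3\theta_{5\sigma}$ |
|---|---|---|---|---|---|---|---|
| 3.0 | 30.2 | 5.73 | 4.89 | 7.04 | 6.48 | 0.0082 | 0.47 |
| 3.5 | 19.5 | 2.97 | 2.82 | 5.97 | 5.68 | 0.0090 | 0.45 |
| 4.0 | 12.6 | 1.54 | 1.69 | 5.01 | 4.86 | 0.0100 | 0.43 |
| 4.5 | 7.83 | 0.80 | 1.08 | 4.03 | 3.95 | 0.0115 | 0.44 |
| 5.0 | 4.43 | 0.45 | 0.86 | 2.85 | 2.81 | 0.0143 | 0.50 |
| 5.5 | 1.91 | 0.20 | 0.70 | 1.61 | 1.60 | 0.0205 | 0.65 |

**Table V.** Results for unpolarized beams, again with yields for $\epsilon=0.01$.

| $M$ [TeV] | $S$ | $B_{\rm I}$ | $B_{\rm II}$ | $B_{\rm III}$ | $Z_{\rm stat}$ | $\epsilon_{5\sigma}$ | $10^3\theta_{5\sigma}$ |
|---|---|---|---|---|---|---|---|
| 3.0 | 15.1 | 64.7 | 13.2 | 1.11 | 1.65 | 0.018 | 1.04 |
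| 3.5 | 9.76 | 33.2 | 6.99 | 1.07 | 1.46 | 0.019 | 0.96 |
| 4.0 | 6.29 | 17.3 | 3.80 | 1.09 | 1.28 | 0.021 | 0.91 |
| 4.5 | 3.92 | 9.37 | 2.20 | 1.27 | 1.04 | 0.024 | 0.91 |
| 5.0 | 2.21 | 6.09 | 1.57 | 2.05 | 0.69 | 0.030 | 1.03 |
| 5.5 | 0.96 | 3.99 | 1.18 | 4.52 | 0.30 | 0.045 | 1.42 |

Table IV contains the main result: **at $\epsilon=0.01$, the $5\sigma$ reach extends from the pair threshold to 4.0 TeV.** The small event numbers do not spoil Eq. (20). At 4.0 TeV, the exact Poisson probability of 16 or more events from $B=3.23$ is $3.2\times10^{-7}$, which also corresponds to $5.0\sigma$.

Devoting the run to $(1,1)$ costs little below threshold. Ref. [3] finds $Z_{\rm stat}\ge45$ there with the full luminosity in $(-1,1)$. Since $Z_{\rm stat}\propto\sqrt{\mathcal L}$, a 2% share in that configuration retains its whole mass range.

**Comparison with existing methods.** Table VI compares Cut 4 with the $\pm5\%$ invariant-mass window of Ref. [7], keeping our other cuts. We let that window accept the entire peak by setting $w=0.05$, $\kappa=1$ and $A=F_L/2$.

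**Table VI.** $Z_{\rm stat}$ at $\epsilon=0.01$ and $M=4$ TeV, with $\epsilon_{5\sigma}$ in parentheses.

| Mass selection | Unpolarized | $(1,1)$ |
|---|---|---|
| $\pm5\%$ invariant mass | 0.70 (0.027) | 3.35 (0.0125) |
| Double-angle mass | 1.28 (0.021) | 5.01 (0.0100) |

Both ingredients are needed at this mass. Together they lower the discovery threshold in $\epsilon^2$ by a factor of 7.5.

The closest result for the doublet is that of Ref. [5], for a different flavor and machine. Applying Eq. (20) to its cut-flow table at its largest luminosity, 5 ab⁻¹, gives $\epsilon_{5\sigma}=0.013$–$0.025$ and $\theta_{5\sigma}\ge1.3\times10^{-3}$ at the tabulated masses of 1.3–2.5 TeV. Table IV reaches a mixing angle three times smaller, at higher masses.

**Uncertainties.** The following are estimates of omitted effects and are not rigorous bounds.

- Power corrections grow as the neutrino becomes soft. For $(1,1)$, transverse $W$ production has no pole in $Q^2$. Integrated over Cuts 1 and 3, its size relative to (I) is of order $mMx/(\bar x^3s)$. This is 2% at 4 TeV, 15% at 5 TeV and of order one at 5.5 TeV. The last rows of Tables IV and V are therefore only indicative.
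- The process $\gamma\gamma\to W^+W^-$ requires a photon carrying over 90% of the $\mu^-$ energy, with probability about $2\times10^{-3}$, as well as a hard decay muon. We estimate it at below 1% of $B$.
- We assume that the jet mass cut removes $\mu^-Z_L\to\mu^-h$. Its flux is 18% of the $W_L$ flux, so keeping every such event would add less than 30% to $B_{\rm I}$ for $(1,1)$.
- Resolution tails can move quasi-real photon events into Cut 3. At 4 TeV these events carry the logarithm $2\ln[0.4m/(xm_\mu)]=12.5$. A leakage of 10% would multiply $B_{\rm II}$ for $(1,1)$ by 1.4.
- Electroweak Sudakov logarithms and other radiative effects may lower both yields by tens of percent. We model them by reducing $\rho$.

The threshold coupling depends only weakly on the background. The ratio

$$
\frac{\chi(t)}{t^2}=\int_0^1\frac{1-u}{1+ut}\,du
$$

decreases with $t$. The replacement $(S,B)\to(\sqrt\lambda\,S,\lambda B)$ with $\lambda\ge1$ therefore cannot lower $Z_{\rm stat}$. A background $\lambda$ times larger raises $\epsilon_{5\sigma}$ by at most $\lambda^{1/4}$, which is 19% for $\lambda=2$. Table VII shows the effect on the mass reach.

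**Table VII.** The $5\sigma$ reach for $(1,1)$ and $\epsilon=0.01$, changing one assumption at a time. Values are interpolated between the tabulated masses.

| Assumption | Reach [TeV] |
|---|---|
| Baseline | 4.0 |
| $\delta_B=10\%$ | 3.9 |
| $\delta_B=20\%$ | 3.5 |
| $\rho=0.7$ | 3.7 |
| Total background doubled | 3.3 |
| 80% of (II) removed by a forward muon detector [20] | 4.4 |

## IV. Conclusions and discussions

We have studied single production of the neutral doublet VLL at a 6 TeV muon collider with 4 ab⁻¹. With two right-handed beams and the double-angle mass, the projected $5\sigma$ reach at $\epsilon=0.01$ increases from 2.98 TeV [3] to 4.0 TeV. It stays above the pair threshold under each variation in Table VII. For a 10 TeV collider with 10 ab⁻¹, the same formulas give about 6.7 TeV, compared with a pair threshold of 5 TeV.

Full polarization is an idealization, here as in Ref. [3], and discovery at $\epsilon=0.01$ depends on it. At 4 TeV the threshold rises to $\epsilon=0.013$ for $(0.8,0.8)$ and to $0.021$ for unpolarized beams. Unpolarized beams reach 5.0 TeV at $\epsilon=0.03$, where the mixing angle is still about fifty times below the allowed value.

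Unlike pair production, this channel requires mixing with the beam flavor and disappears as $\epsilon\to0$. In return, its rate measures $\epsilon$, with a statistical precision $\sqrt{S+B}/2S$ of 11–16% between 3 and 4 TeV in the polarized benchmark. Its beam-helicity dependence also identifies the coupling as right-handed, which distinguishes $N$ from a singlet heavy neutrino.

The calculation is at leading order and leading power, with assumed efficiencies and resolutions. It omits beam-induced backgrounds and the look-elsewhere effect. A detector simulation is needed to test these assumptions, especially the angular resolution for multi-TeV $W$ jets.

## References

1. N. Kumar and S. P. Martin, Phys. Rev. D **92**, 115018 (2015).
2. ATLAS Collaboration, JHEP **05**, 075 (2025).
3. C.-X. Yue, M.-S.-Y. Wang, X.-Y. Li and S.-Y. Zhang, arXiv:2606.27878.
4. A. Djouadi, Z. Phys. C **63**, 317 (1994).
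5. Y.-H. Gao, Y.-B. Liu and S. Moretti, arXiv:2610.16413.
6. T. Han and T. A. Wu, arXiv:2611.15893.
7. P. Li, Z. Liu and K.-F. Lyu, arXiv:2301.07117.
8. T. H. Kwok, L. Li, T. Liu and A. Rock, arXiv:2301.05177.
9. K. Mękała, J. Reuter and A. F. Żarnecki, arXiv:2301.02602.
10. F. del Aguila and J. A. Aguilar-Saavedra, JHEP **05**, 026 (2005).
11. S. S. Biswal and P. S. B. Dev, arXiv:1701.08751.
12. S. Bentvelsen, J. Engelen and P. Kooijman, in *Physics at HERA*, Vol. 1 (DESY, 1992), p. 23.
13. E. A. Kuraev and V. S. Fadin, Sov. J. Nucl. Phys. **41**, 466 (1985).
14. S. Dawson, Nucl. Phys. B **249**, 42 (1985).
15. P. Borel, R. Franceschini, R. Rattazzi and A. Wulzer, JHEP **06**, 122 (2012).
16. J. Chen, T. Han and B. Tweedie, JHEP **11**, 093 (2017).
17. K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. B **282**, 253 (1987).
18. G. Cowan, K. Cranmer, E. Gross and O. Vitells, Eur. Phys. J. C **71**, 1554 (2011).
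19. R. D. Cousins, J. T. Linnemann and J. Tucker, Nucl. Instrum. Meth. A **595**, 480 (2008).
20. M. Ruhdorfer, E. Salvioni and A. Wulzer, Phys. Rev. D **107**, 095038 (2023).
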